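\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy

{\Large
\begin{center} A short proof of stability in the inverse resonance problem for the Schr\"odinger operator
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}}

\bigskip
\centerline{{\bf Abstract}}
\bigskip
Let $q_1,q_2$ be complex potentials supported in $[0,a]$, and let $\psi_1,\psi_2$ be the Jost functions of the Dirichlet Schr\"odinger operators on the half-line with these potentials. Geynts and Shkalikov proved that if the zeros of $\psi_1$ and $\psi_2$ in the disk $|z|\le R$ are $\varepsilon$-close and $q_2-q_1$ is bounded in $L_p$, $p>1$, then the primitive of $q_2-q_1$ is at most $O(\varepsilon)+C_0R^{-(1-\delta)(p-1)/(3p-2)}$, up to lower order terms. We give a short self-contained proof, with the same exponent and the same constant $C_0$, which uses no transformation operators. A Wronskian identity and Plancherel's theorem bound the primitive in $L_2$ by $\psi_2-\psi_1$, and a finite difference of $\ln(\psi_2/\psi_1)$ bounds $\psi_2-\psi_1$ in terms of the zeros.

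\bigskip
\medskip

{\bf 1. Introduction.}

Resonances describe the decaying states of a quantum particle, much as eigenvalues describe its bound states; see \cite{DZ} for the general theory. A compactly supported potential on the half-line is determined by all its eigenvalues and resonances, but only finitely many of them can be measured. One therefore wants to know how accurately these determine the potential.

Uniqueness and stability for complete data were studied by Korotyaev \cite{K1}, \cite{K2}. For finite data a power estimate was obtained by Marletta, Shterenberg and Weikard \cite{MSW}, and its exponent was improved by Geynts and Shkalikov \cite{GS}. The method of \cite{MSW} has also been carried over to the whole line \cite{Bl} and to the Robin condition \cite{Sh}. The proofs in \cite{MSW} and \cite{GS} estimate the kernels of several transformation operators and their derivatives, invert a conditionally convergent Fourier integral pointwise, and solve a characteristic problem for a hyperbolic equation by iteration. In addition, \cite{GS} relies on a separate theorem about ratios of entire functions \cite{GS16}. Here we prove the main result of \cite{GS} (Theorem 2 there, Theorem \ref{th_main} below) without any of these steps. We use only Gronwall's inequality and the classical theorems of Jensen, Hadamard, Paley--Wiener and Plancherel.

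Consider the equation
\begin{equation}\label{eq_S}
-y''+q(x)y=z^2y,\qquad x\ge 0,
\end{equation}
where the complex function $q\in L_1(0,\infty)$ vanishes for $x>a$. The Jost solution $y_q(x,z)$ is the solution equal to $e^{izx}$ for $x\ge a$, and $\psi(z)=y_q(0,z)$ is the Jost function. It is entire. Its zeros with $\im z>0$ are square roots of the Dirichlet eigenvalues, and its other zeros are the resonances. Zeros are always counted with multiplicity, and $N_\psi(r)$ is the number of them in the disk $|z|\le r$. We write $\Vert\cdot\Vert_p$ for the norm of $L_p(0,a)$, and put
$$
\Vert f\Vert_{(y)}=\left(\int_{\mathbb R}|f(\xi+iy)|^2\,d\xi\right)^{1/2}.
$$

\bigskip

{\bf 2. Preliminary estimates.}

The facts in this section are standard. All potentials are supported in $[0,a]$ and satisfy $\Vert q\Vert_1\le Q_1$. Constants denoted by $C$ or $C_1$ depend only on $a$ and $Q_1$. Let $s(x,z)$ be the solution of \eqref{eq_S} with $s(0,z)=0$, $s'(0,z)=1$; it is an even entire function of $z$.

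\begin{lemma}\label{lem_basic}
For $|z|\ge1$ and $0\le x\le a$,
\begin{equation}\label{eq_s}
|zs(x,z)-\sin zx|+|s'(x,z)-\cos zx|\le C|z|^{-1}e^{|\im z|x}.
\end{equation}
For all $z\in\mathbb C$,
\begin{equation}\label{eq_psi}
\psi(z)=e^{iza}\bigl(s'(a,z)-izs(a,z)\bigr),\qquad |\psi(z)|\le Ce^{2a|\im z|}.
\end{equation}
If $\im z\ge0$ and $|z|\ge1$, then $|\psi(z)-1|\le C/|z|$.
\end{lemma}

\begin{proof}
Variation of constants gives
$$
zs(x,z)=\sin zx+\int_0^x\sin\bigl(z(x-t)\bigr)q(t)s(t,z)\,dt .
$$
By Gronwall's inequality, $|zs(x,z)|\le e^{Q_1}e^{|\im z|x}$ for $|z|\ge1$. Inserting this bound in the equation and in its $x$-derivative, we get \eqref{eq_s}. The identity in \eqref{eq_psi} says that the Wronskian $y_qs'-y_q's$ takes the same value at $0$ and at $a$. Since $\bigl(e^{izx}(s'-izs)\bigr)'=e^{izx}qs$, it follows that
$$
\psi(z)=1+\int_0^ae^{izt}q(t)s(t,z)\,dt .
$$
This gives both bounds on $\psi$ for $|z|\ge1$. For $|z|<1$ use the maximum principle.
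\end{proof}

If $s_1,s_2$ correspond to two potentials, then \eqref{eq_s} implies
\begin{equation}\label{eq_prod}
|z(s_1s_2)'(x,z)-\sin 2zx|\le C_1|z|^{-1}e^{2|\im z|x},\qquad |z|\ge1,\ \ 0\le x\le a.
\end{equation}
We fix once and for all a number $\tau=\tau(a,Q_1)\ge\max\{2,16aC_1^2\}$ so large that all our Jost functions satisfy
\begin{equation}\label{eq_tau}
|\psi(z)-1|\le 1/2\qquad\text{for }\im z\ge\tau-1 .
\end{equation}

\begin{lemma}\label{lem_zeros}
For $R\ge1$ and $m\ge2$,
$$
N_\psi(R)\le CR,\qquad \sum_{\psi(w)=0,\ |w|>R}|w|^{-m}\le CR^{1-m}.
$$
\end{lemma}

\begin{proof}
By Jensen's formula, the number of zeros in the disk $|z-i\tau|\le R+\tau$ is at most the logarithm of $\max_{|z-i\tau|=e(R+\tau)}|\psi(z)|/|\psi(i\tau)|$. By \eqref{eq_psi} and \eqref{eq_tau} this is at most $CR$. The sum does not exceed $m\int_R^\infty N_\psi(r)r^{-m-1}dr\le CR^{1-m}$.
\end{proof}

\bigskip

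{\bf 3. Setting of the problem. A priori assumptions.}

Our assumptions are those of \cite{GS}. The potentials $q_1,q_2$ are supported in $[0,a]$, and
$$
\Vert q_1\Vert_1\le Q_1,\qquad \Vert q_2\Vert_1\le Q_1,\qquad \Vert q_2-q_1\Vert_p\le D_p,
$$
where $Q_1,D_p>0$ and $1<p\le\infty$. For an infinite exponent, fractions containing it are read as limits. Let $R\ge1$. The Jost functions $\psi_1,\psi_2$ vanish to the same order (possibly zero) at the origin. They have the same number $N$ of other zeros in the disk $|z|\le R$, and these zeros $z_n^{(1)}$, $z_n^{(2)}$ are numbered so that
\begin{equation}\label{eq_near}
\left|\frac1{z_n^{(2)}}-\frac1{z_n^{(1)}}\right|<\varepsilon,\qquad n=1,\dots,N.
\end{equation}
By \eqref{eq_near} and Lemma \ref{lem_zeros},
\begin{equation}\label{eq_E}
E:=\sum_{n=1}^N\bigl|z_n^{(2)}-z_n^{(1)}\bigr|\le NR^2\varepsilon\le CR^3\varepsilon .
\end{equation}
Our aim is a uniform bound for the function
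$$
V(x)=\int_x^\infty\bigl(q_2(t)-q_1(t)\bigr)\,dt,\qquad x\ge0,
$$
which vanishes for $x\ge a$. We fix $\delta\in(0,1)$ and write $C_\delta$ for constants depending only on $a$, $Q_1$ and $\delta$.

\bigskip

{\bf 4. The method. Reduction to the Jost functions.}

Put $d=\psi_2-\psi_1$. We first estimate $V$ in $L_2$, and pass to the uniform norm only at the end. The bound $D_p$ is not needed until then.

The next lemma starts from an identity for products of solutions which goes back to Borg \cite{Bo}, and uses the familiar device of absorbing an error term by an exponential weight. For the Sturm--Liouville problem on an interval, uniform Lipschitz estimates of a similar kind were obtained by other methods in \cite{SS} and \cite{Bon}.

\begin{lemma}\label{lem_V}
$\Vert V\Vert_2\le C\Vert d\Vert_{(\tau)}$.
\end{lemma}

\begin{proof}
Let
$$
F(z)=\psi_1(-z)\psi_2(z)-\psi_1(z)\psi_2(-z)=\psi_1(-z)d(z)-\psi_1(z)d(-z).
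$$
By Lemma \ref{lem_basic}, the entire function $d$ is $O(e^{2a|z|})$ and is square integrable on $\mathbb R$. The Paley--Wiener theorem \cite{L} then gives $d(z)=\int_{-2a}^{2a}k(t)e^{izt}dt$ with $k\in L_2$. By Plancherel's theorem, $\Vert d\Vert_{(y)}^2=2\pi\int_{-2a}^{2a}|k(t)|^2e^{-2yt}dt$, so $\Vert d\Vert_{(-\tau)}\le e^{4a\tau}\Vert d\Vert_{(\tau)}$. As $|\psi_1|\le C$ on the lines $\im z=\pm\tau$, we obtain
\begin{equation}\label{eq_F}
\Vert F\Vert_{(\tau)}\le C\Vert d\Vert_{(\tau)} .
\end{equation}

Now we bound $\Vert F\Vert_{(\tau)}$ from below. From \eqref{eq_psi} and the identity $(s_1s_2'-s_1's_2)'=(q_2-q_1)s_1s_2$ we get
$$
F(z)=2iz\,(s_1s_2'-s_1's_2)(a,z)=2iz\int_0^a(q_2-q_1)s_1s_2\,dx=2i\int_0^aV\,z(s_1s_2)'\,dx .
$$
The integration by parts leaves no boundary terms, since $s_j(0,z)=0$ and $V(a)=0$. Let $\widetilde V$ be the odd extension of $V$ to $[-a,a]$, and put $J=\Vert Ve^{2\tau x}\Vert_2$. By \eqref{eq_prod} and the Cauchy--Schwarz inequality, on the line $\im z=\tau$ we have
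$$
F(z)=\int_{-a}^a\widetilde V(x)e^{2izx}dx+G(z),\qquad |G(z)|\le\frac{2C_1\sqrt a}{|z|}\,J .
$$
By Plancherel's theorem, the squared norm of the integral on this line is $\pi\int_{-a}^a|\widetilde V|^2e^{-4\tau x}dx\ge\pi J^2$. On the other hand, $\Vert 1/z\Vert_{(\tau)}=\sqrt{\pi/\tau}$ and $\tau\ge16aC_1^2$, so $\Vert G\Vert_{(\tau)}\le\frac12\sqrt\pi J$. Hence
$$
\Vert F\Vert_{(\tau)}\ge\tfrac12\sqrt\pi\,J\ge\tfrac12\sqrt\pi\,\Vert V\Vert_2 ,
$$
and the lemma follows from \eqref{eq_F}.
\end{proof}

\bigskip

{\bf 5. Estimate of the norm $\Vert\psi_2-\psi_1\Vert_{(\tau)}$.}

As in \cite{MSW}, we combine Hadamard's factorization with the fact that both Jost functions are close to $1$ high in the upper half-plane. The idea of reaching the scale $R^{1-\delta}$ by an extrapolation of high order is due to Geynts and Shkalikov \cite{GS16}. We carry it out with a single finite difference, which also handles the displaced zeros.

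\begin{lemma}\label{lem_d}
$\Vert d\Vert_{(\tau)}\le C_\delta\bigl(R^{-(1-\delta)/2}+E\bigr)$.
\end{lemma}

\begin{proof}
We work in the half-plane $\im z>\tau-1$. By \eqref{eq_tau} and Lemma \ref{lem_basic}, the function $g=\ln\psi_2-\ln\psi_1$ (principal branches) is holomorphic there, and
\begin{equation}\label{eq_g}
|g(z)|\le C/|z|,\qquad |d(z)|\le\tfrac32|g(z)| .
\end{equation}
So it suffices to estimate $\Vert g\Vert_{(\tau)}$. Put $\rho=R^{1-\delta}$ and $m=\lceil 2/\delta\rceil$. We may assume that $\tau+(m+1)\rho\le R/2$; otherwise $R\le C_\delta$, and the bound $\Vert g\Vert_{(\tau)}\le C$ is enough.

The displacement of the zeros is described by the function
$$
u(z)=\sum_{n=1}^N\int_{z_n^{(1)}}^{z_n^{(2)}}\frac{dw}{w-z},\qquad
u'(z)=\sum_{n=1}^N\left(\frac1{z-z_n^{(2)}}-\frac1{z-z_n^{(1)}}\right),
$$
where the integrals are taken along straight segments. By \eqref{eq_tau} these segments lie in $\im w<\tau-1$. For such $w$ and $y\ge\tau$ we have $\Vert(w-\cdot)^{-1}\Vert_{(y)}\le\sqrt\pi$, so Minkowski's inequality gives
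\begin{equation}\label{eq_u}
\Vert u\Vert_{(y)}\le\sqrt\pi\,E,\qquad y\ge\tau .
\end{equation}

Since $\psi_j$ has order at most $1$, Hadamard's theorem \cite{L} represents it as $z^{k_j}e^{\alpha_j+\beta_jz}\prod(1-z/w)e^{z/w}$, the product running over its nonzero zeros. As $m\ge2$, it follows that
$$
(\ln\psi_j)^{(m)}(z)=(-1)^{m-1}(m-1)!\sum_{\psi_j(w)=0}(z-w)^{-m}.
$$
In $(g-u)^{(m)}$ all the terms with $|w|\le R$ cancel. In the remaining terms $|z-w|\ge|w|/2$ whenever $|z|\le R/2$. Thus, by Lemma \ref{lem_zeros},
\begin{equation}\label{eq_der}
|(g-u)^{(m)}(z)|\le C_\delta R^{1-m},\qquad |z|\le R/2,\ \ \im z\ge\tau .
\end{equation}

Let $\Delta f(z)=f(z)-f(z+i\rho)=-i\int_0^\rho f'(z+it)\,dt$. Expanding $\Delta^mg$ by the binomial formula, we get
\begin{equation}\label{eq_diff}
g(z)=\Delta^m(g-u)(z)-\sum_{k=1}^m(-1)^k\binom mk g(z+ik\rho)+\Delta^mu(z).
\end{equation}
Consider this identity on the segment $I=\{\xi+i\tau:|\xi|\le\rho\}$. For $z\in I$ and $0\le t\le m\rho$ we have $|z+it|\le R/2$. By \eqref{eq_der}, the first term on the right is therefore at most
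$$
C_\delta\rho^mR^{1-m}=C_\delta R^{1-m\delta}\le C_\delta/\rho
$$
in modulus. By \eqref{eq_g}, the sum is at most $2^mC/\rho$. By \eqref{eq_u}, the norm of the last term in $L_2(I)$ is at most $2^m\sqrt\pi E$. Hence $\Vert g\Vert_{L_2(I)}\le C_\delta(\rho^{-1/2}+E)$. On the rest of the line $\im z=\tau$, the $L_2$ norm of $g$ is at most $C\rho^{-1/2}$ by \eqref{eq_g}.
\end{proof}

\bigskip

{\bf 6. Estimate of the primitive of $q_2-q_1$.}

Lemmas \ref{lem_V} and \ref{lem_d} and inequality \eqref{eq_E} give, for every $\delta\in(0,1)$ and $R\ge1$,
\begin{equation}\label{eq_L2}
\Vert V\Vert_2\le C_\delta\bigl(R^{-(1-\delta)/2}+R^3\varepsilon\bigr).
\end{equation}
It remains to interpolate between this bound and the H\"older continuity of $V$.

\begin{theorem}\label{th_main}
Under the assumptions of Section 3, for every $\delta\in(0,1)$ there is $R_0=R_0(\delta,Q_1,D_p,a)$ such that for $R>R_0$
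$$
\max_{0\le x\le a}\left|\int_x^a\bigl(q_2(t)-q_1(t)\bigr)dt\right|\le R^{7/2}\varepsilon+C_0R^{-(1-\delta)\frac{p-1}{3p-2}},
$$
where
$$
C_0=2\left(D_p^{\frac p{2p-1}}B^{\frac{p-1}{2p-1}}+e^{2aQ_1}\bigl(1+aQ_1e^{aQ_1}\bigr)\right),\qquad B=\frac{2Q_1e^{aQ_1}}\pi .
$$
\end{theorem}

This is \cite[Theorem 2]{GS} with $\chi(R)\equiv0$ and $\psi(R,\varepsilon)=R^{7/2}\varepsilon$ in the notation of that paper. The statement there requires only $\psi(R,\varepsilon)=O(\varepsilon)$ as $\varepsilon\to0$, and we have not tried to optimize the power $7/2$.

\begin{proof}
Let $h>0$. By H\"older's inequality, $|V(x)|\le|V(t)|+D_ph^{(p-1)/p}$ for $x\le t\le x+h$. Averaging over $t$, we obtain
\begin{equation}\label{eq_int}
\Vert V\Vert_\infty\le h^{-1/2}\Vert V\Vert_2+D_ph^{\frac{p-1}p}.
\end{equation}
Put $\rho=R^{1-\delta}$. Inequality \eqref{eq_L2}, with $\delta/2$ in place of $\delta$, can be written as
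$$
\Vert V\Vert_2\le C_\delta R^{-\delta/4}\bigl(\rho^{-1/2}+R^{3+\delta/4}\varepsilon\bigr).
$$
Let $\lambda=(B/D_p)^{p/(2p-1)}$; this choice serves only to reproduce the constant $C_0$. Since $\lambda\ge\min\{1,B/D_p\}$, there is $R_0=R_0(\delta,Q_1,D_p,a)\ge1$ such that $C_\delta R^{-\delta/4}\le\lambda^{1/2}$ for $R>R_0$. Take $h=\lambda\rho^{-p/(3p-2)}$ in \eqref{eq_int}. Then
$$
\Vert V\Vert_\infty\le\rho^{\frac p{6p-4}}R^{3+\delta/4}\varepsilon+\Bigl(1+D_p^{\frac p{2p-1}}B^{\frac{p-1}{2p-1}}\Bigr)\rho^{-\frac{p-1}{3p-2}} .
$$
The first term is at most $R^{7/2}\varepsilon$, because $p/(6p-4)\le1/2$. The expression in parentheses is less than $C_0$.
\end{proof}

\bigskip

{\bf 7. Estimate of $|q_2(x)-q_1(x)|$ when the difference is smooth.}

One more interpolation gives the pointwise estimate of \cite[Theorem 3]{GS}. The condition $\int_0^aq_1=\int_0^aq_2$ imposed there is not needed.

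\begin{theorem}\label{th_second}
Suppose in addition that $q_2-q_1\in AC[0,a]$ and $\Vert(q_2-q_1)'\Vert_r\le D_r'$ for some $r\in(1,\infty]$. Then for $R>R_0$
$$
\Vert q_2-q_1\Vert_\infty\le\frac2a\,R^4\varepsilon+\left(\frac{2C_0}a+a^{\frac{r-1}r}D_r'\right)R^{-(1-\delta)\frac{r-1}{2r-1}\frac{p-1}{3p-2}} .
$$
\end{theorem}

\begin{proof}
Let $0<h\le a$. Every $x\in[0,a]$ lies in a subinterval of $[0,a]$ of length $h$. The mean of $q_2-q_1$ over this subinterval is at most $2\Vert V\Vert_\infty/h$ in modulus, so
$$
|q_2(x)-q_1(x)|\le 2h^{-1}\Vert V\Vert_\infty+D_r'h^{\frac{r-1}r}.
$$
Take $h=aR^{-\gamma r/(2r-1)}$, where $\gamma=(1-\delta)\frac{p-1}{3p-2}\le\frac13$, and apply Theorem \ref{th_main}.
\end{proof}

\end{document}
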